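\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\Db}{\mathrm{D}^b}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathscr{W}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
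\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{Im}

\title{Noncommutative Abelian Varieties and Weil Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A Lagrangian in a symplectic abelian variety gives a representation of its Heisenberg groupoid on the derived category of a twisted abelian variety. We study such representations on arbitrary smooth proper dg categories, without assuming that a Lagrangian exists. In every dimension, we prove that the existence of one forces the Weil classes of the symplectic abelian variety to be algebraic and its signature to vanish. We also prove that the category carries a Bridgeland stability condition. For powers of an elliptic curve we obtain a complete classification.
\end{abstract}
\maketitle

\section*{Introduction}
The derived category of a twisted abelian variety $(X,\alpha)$ is governed by a symplectic abelian variety $A_{(X,\alpha)}$, which equals $X\times\hat X$ when $\alpha=0$ (see \cite{Pol96}, \cite{Orl02}, \cite{LLT25}). Lane \cite{Lan26} used its Lagrangians to decide when two abelian varieties are twisted derived equivalent. There are also symplectic abelian varieties with no Lagrangian, and these include general members of families of Weil type. It is natural to ask which of them come from a category.

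Let $(A,\psi)$ be a symplectic abelian variety of dimension $g$. Following Polishchuk \cite{Pol12}, we assume that it is \emph{enhanced}, meaning that we have written $\psi=B-\hat B$ for a homomorphism $B:A\to\hat A$. Convolution twisted by $B$ makes $\Db(A)$ into a monoidal category $\cH_A$. A \emph{Schr\"odinger representation} of $A$ is a smooth proper dg category $\cC$ with $\End(\cC)\simeq\cH_A$. We think of $\cC$ as a noncommutative abelian variety. For $A=X\times \hat X$ it is $\Db(X)$.

The map $\psi$ defines an even unimodular symmetric form $q$ on $H_1(A,\Z)$. If $\lambda$ is a polarization, then $\psi^{-1}\lambda$ acts on $H^1(A,\C)$ with nonzero imaginary eigenvalues. Let $W_\lambda$ be the $g$-dimensional sum of the eigenspaces with eigenvalue in the upper half-plane. We call $\bigwedge^gW_\lambda\subset H^g(A,\C)$ the \emph{Weil line}. When $\psi^{-1}\lambda$ generates a quadratic field $K$, this line and its conjugate span the complexification of Weil's space $\bigwedge^g_KH^1(A,\Q)$. Our main theorem shows that the mere existence of $\cC$ produces algebraic cycles.

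\begin{thmx}[Theorem \ref{t: weil}]\label{A}
Let $A$ be an enhanced symplectic abelian variety which has a Schr\"odinger representation. Then for every polarization, the Weil line lies in the complex span of the classes of algebraic cycles. In particular, $q$ has signature zero.
\end{thmx}

Thus many symplectic abelian varieties come from no category at all (see Example \ref{ex}). We assume nothing about the objects of $\cC$. A priori they could all be numerically trivial, and the main work is to exclude this. The argument in fact gives more.

\begin{thmx}[Theorem \ref{t: stab}]\label{B}
Every Schr\"odinger representation carries a Bridgeland stability condition with the support property on its whole numerical Grothendieck group.
\end{thmx}

For powers of an elliptic curve, the signature is the only obstruction.

\begin{thmx}[Corollary \ref{c: ell}]\label{C}
Let $A$ be an enhanced symplectic abelian variety isogenous to a power of an elliptic curve. The following are equivalent:
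\begin{enumerate}
\item $A$ has a Schr\"odinger representation $\cC$,
\item $q$ has signature zero,
\item $A$ contains a Lagrangian.
\end{enumerate}
When they hold, $\cC$ is the derived category of a twisted abelian variety.
\end{thmx}

Here is the idea of the proof. We have $\Db(A)\simeq\cC\otimes\cC^\vee$, so exchanging the two copies of $\cC$ defines an involution $s$ of $\Db(A\times A)$. It fixes $K\boxtimes K$ whenever $K$ is a tensor product of an object of $\cC$ and an object of $\cC^\vee$. We construct stability conditions on $A$ and $A\times A$ such that $s$ preserves the second, and such that exterior products of semistable objects are semistable. Then $s$ also fixes $T\boxtimes T$, where $T$ is the first Harder--Narasimhan factor of $K$. The class of $T$ is therefore a rank one operator on a space of spinors. Since $T$ is semistable, its central charge is nonzero, and this makes the component of its class on the Weil line nonzero.

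Most of the paper is spent on the stability conditions. We prove the statement about exterior products for powers of an elliptic curve by the maximum principle for subharmonic functions (Theorem \ref{t: box}), and then transfer it to arbitrary abelian varieties. Invariance under $s$ comes from a uniqueness theorem (Theorem \ref{t: av}).

\subsection*{Relationship with other work}
The Heisenberg groupoid and the representation attached to a Lagrangian are due to Polishchuk \cite{Pol96}, \cite{Pol12}. Noncommutative abelian surfaces were studied in \cite{BPPZ}. The passage from spinors to Weil classes follows an idea of Markman \cite{Mar25}, who starts from sheaves with prescribed Chern characters. What is new here is that suitable objects always exist in $\cC$. Voisin \cite{Voi02} used stability in a similar spirit to rule out sheaves on certain complex tori.

The picture of stability conditions over the complexified ample cone of an abelian variety goes back to \cite{Pol14} (see also \cite{GLO01}). Sections 2 and 3 rest on the constructions of Liu \cite{Liu21} and Li \cite{Li26}, and on the methods of \cite{FLZ22} and \cite{LMPSZ25}. The bounds on morphisms by masses used there come from \cite{HLR25}; see also \cite{Che26} on the full support property. We prove the statements about stability that we need and could not find in these sources.

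We do not prove a converse to Theorem \ref{A} beyond Theorem \ref{C}. In particular, we do not obtain new unconditional cases of the Hodge conjecture.

\subsection*{Notation and Conventions}
The ground field is $\C$, varieties are smooth and projective, and functors are derived. Dg categories are small, pretriangulated and idempotent complete. We write $\HH$ for the upper half-plane and $\mathfrak D_A\subset\NS(A)_\C$ for the set of classes with ample imaginary part. For $\tau\in\mathfrak D_A$ we put
\[
Z_\tau(F)=\int_Ae^{-\tau}\ch(F).
\]
A stability condition $\sigma=(Z,\cP)$ has extreme phases $\phi^\pm_\sigma$ and mass $m_\sigma$, with $\phi^+_\sigma(0)=-\infty$. It is always assumed to have the support property on a quotient of the numerical Grothendieck group. It is \emph{full} if it has this property on the whole group, and \emph{rational} if $Z$ takes values in $\Q(i)$.

\section{Preliminaries}
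\subsection{Heisenberg categories}
Let $A$ be an enhanced symplectic abelian variety, and let $L_A$ and $\cB$ be the biextensions of $A^2$ given by $\psi$ and $B$. Thus $L_A\simeq\cB\otimes\mathrm{sw}^*\cB^{-1}$, where $\mathrm{sw}$ exchanges the factors. The \emph{Heisenberg groupoid} $\mathbf H$ is the central extension of $A$ by $\mathrm B\mathbb G_m$ with cocycle $\cB$. Its category of weight one complexes is the monoidal dg category $\cH_A=\Db(A)$, with product
\[
F*G=m_*\big((F\boxtimes G)\otimes\cB\big).
\]
Here $m$ is the addition map. Note that $\cH_A\otimes\cH_A\simeq\cH_{A\times A}$.

\begin{defn}
A \emph{Schr\"odinger representation} of $A$ is a smooth proper dg category $\cC$ together with an equivalence of monoidal dg categories $\cH_A\simeq\End(\cC)=\cC\otimes\cC^\vee$.
\end{defn}

\begin{prop}\label{p: lag}
\begin{enumerate}
\item If $L\subset A$ is Lagrangian, then $\Db(A/L,\alpha)$ is a Schr\"odinger representation for some Brauer class $\alpha$.
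\item Any two Schr\"odinger representations of $A$ are equivalent.
\end{enumerate}
\end{prop}
\begin{proof}
(1) This is the construction of \cite{Pol96}. The biextension $\cB|_{L\times L}$ is symmetric, so it comes from a line bundle on $L$. This lifts the inclusion of $L$ to a homomorphism $L\to\mathbf H$. The quotient $\mathbf H/L$ is a $\mathbb G_m$-gerbe over $X=A/L$ with an action of $\mathbf H$, so we get a monoidal functor
\[
\cH_A\to\End(\Db(X,\alpha))=\Db(X\times X,\alpha^{-1}\boxtimes\alpha).
\]
It is a relative integral transform for the quotient map $A\to X$ and the difference map $X\times X\to X$. Over $0\in X$ it is the Fourier--Mukai equivalence for the duality between $L$ and $X$ given by $L_A$. The other fibers are translates of this one. Hence the functor is an equivalence.

(2) Tensoring with a nonzero dg category detects equivalences. The evaluation $\cC^\vee\otimes_{\cH_A}\cC\to\Db(\C)$ becomes an equivalence after tensoring with $\cC$, so it is one. If $\cC'$ is another representation, it follows that $\mathscr D=\cC^\vee\otimes_{\cH_A}\cC'$ is invertible and that $\cC\otimes\mathscr D\simeq\cC'$. Invertible dg categories over $\C$ are trivial by \cite{Toe12}.
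\end{proof}

\subsection{Spinors}\label{s: spin}
Let $V=H_1(A,\R)$, with complex structure $J$. We identify $H=H^*(A,\C)$ with $\bigwedge V_\C$ by Poincar\'e duality, so that $m_*$ is the wedge product. Let $\Delta:A\to A^2$ be the diagonal, and put
\[
\beta=\tfrac12c_1(\Delta^*\cB),\qquad v(F)=e^{-\beta}\ch(F).
\]
By Grothendieck--Riemann--Roch, $v(F*G)=v(F)*v(G)$ for the associative product $a*b=m_*(e^{c_1(L_A)/2}\,a\boxtimes b)$ on $H$. The class $c_1(L_A)\in V^*\otimes V^*$ is the symmetric $J$-invariant form $q$. We fix its sign so that
\[
x*w=x\wedge w+\tfrac12\,q(x,\cdot)\lrcorner\,w\qquad(x\in V_\C,\ w\in H).
\]
Thus $H$ is the Clifford algebra of $q$, and isometries of $V$ act on it by their exterior powers.

Fix a polarization $\lambda$, and write its class as $\omega_0(x,y)=\frac12q(\xi x,y)$. Then $\xi$ is a nonzero rational multiple of $\psi^{-1}\lambda$. It is skew-adjoint for $q$ and for the definite form $\omega_0(x,Jy)$. We can therefore define elements $|\xi|=(-\xi^2)^{1/2}$ and $I=\xi|\xi|^{-1}$ of $\End(A)_\R$. The operator $I$ is an isometry of $q$ with $I^2=-1$, and the real class
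\[
\omega(x,y)=\tfrac12q(Ix,y)=\omega_0(|\xi|^{-1/2}x,|\xi|^{-1/2}y)
\]
is ample. We set
\begin{equation}\label{e: tau}
\tau=\beta+i\omega\in\mathfrak D_A.
\end{equation}

The eigenspaces $W,\overline W\subset V_\C$ of $I$ are isotropic. Hence $H=\End(S)$, where $S=\bigwedge W$, the space $W$ acts by wedge product, and $\overline W$ acts by contraction. The lines $\bigwedge^gW$ and $\bigwedge^g\overline W$ in $H$ are the Weil line and its conjugate. For $a\in H$, let $a_{jk}$ be the component of $a$ in $\Hom(\bigwedge^kW,\bigwedge^jW)$.

\begin{lem}\label{l: fock}
After possibly exchanging $W$ and $\overline W$, we have $Z_\tau(F)=v(F)_{00}$ and $\overline{Z_\tau(F)}=v(F)_{gg}$ for all $F\in\Db(A)$.
\end{lem}
\begin{proof}
Let $z^\pm(w)=\int e^{\mp i\omega}w$. For $x\in V_\C$ we have
\[
z^\pm(x*w)=z^\pm\big(\tfrac12q(x\mp iIx,\cdot)\lrcorner\,w\big).
\]
We name the eigenspaces so that $z^+$ kills $W*H$ and $z^-$ kills $\overline W*H$. The reversal anti-automorphism of $H$ exchanges $z^+$ and $z^-$. So $z^+$ also kills $H*\overline W$, and $z^-$ also kills $H*W$. Together with $z^\pm(1)=1$, these properties characterize the functionals $a\mapsto a_{00}$ and $a\mapsto a_{gg}$. Since $v(F)$ is real, the lemma follows.
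\end{proof}

\subsection{Stability conditions}
We use the following facts.
\begin{enumerate}[(S1)]
\item The central charge is a local homeomorphism on the space of stability conditions with a fixed lattice. The size of the allowed deformations, and their effect on phases, are controlled by the constant in the support property. Stability of an object is an open condition. Masses for two stability conditions in one connected component have bounded ratio \cite{Bri07}, \cite{Bay19}. Mass is subadditive in exact triangles \cite{Ike21}.
\item Stability conditions on $X$ are invariant under $\mathrm{Aut}^0(X)$ and $\mathrm{Pic}^0(X)$ \cite[Theorem 3.5.1]{Pol07}.
\item If $X$ has finite Albanese map, then all skyscraper sheaves are stable of the same phase \cite{FLZ22}. We call it the \emph{point phase}.
\item If an object is set-theoretically supported on a fiber of a morphism to an abelian variety, then so are its Harder--Narasimhan factors \cite[Section 3]{LMPSZ25}.
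\item Two stability conditions on a triangulated category are equal if they have the same central charge and $|\phi^+_\sigma-\phi^+_{\sigma'}|\le1$. Indeed, the inequality gives $\cP'((0,1])\subset\cP((-1,2])$, and \cite[Section 2.2]{LMPSZ25} applies.
\item Let $f:Y\to X$ be finite. Suppose that $\sigma$ on $X$ satisfies $\cP(\phi)\otimes f_*\cO_Y\subset\cP(\ge\phi)$. Then there is a stability condition $f^\sharp\sigma$ on $Y$, with central charge $Z\circ f_*$, for which $f_*$ preserves semistability and phases. Similarly, if $f$ is surjective and $\sigma$ on $Y$ satisfies $f^*f_*\cP(\phi)\subset\cP(\le\phi)$, then $f^*$ defines a stability condition $f_\sharp\sigma$ on $X$ (\cite[Section 2]{Pol07}, \cite[Section 3]{Li26}). By (S2), both constructions apply to isogenies, and they are inverse to each other up to scaling $Z$.
\end{enumerate}

We also need Liu's construction. Let $\sigma$ be a rational stability condition on $X$ with heart $\cA=\cP((0,1])$. Let $C$ be a curve with a point $x_0$, let $p:X\times C\to X$ be the projection, and write $G(n)=G\otimes\cO(nx_0)$. By \cite{AP06}, the objects $G$ with $p_*G(n)\in\cA$ for $n\gg0$ form a heart $\cA_C$. Write
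\[
Z(p_*G(n))=n(a+ic)+(b+id),
\]
so that $c\ge0$ on $\cA_C$. For $t\in\Q_{>0}$, the \emph{slope} of $G$ is $(d-ta)/c$, or $+\infty$ if $c=0$. Let $\mathscr T\subset\cA_C$ consist of the objects whose nonzero quotients have positive slope. Let $\mathscr F$ consist of those whose nonzero subobjects have nonpositive slope. By \cite[Sections 4 and 5]{Liu21}, $\langle\mathscr T,\mathscr F[1]\rangle$ is the heart of a rational stability condition $\sigma\langle t\rangle$ on $X\times C$, with central charge $(b+id)-it(a+ic)$.

We record two consequences of the definition. First, $i_{x*}\cA\subset\mathscr T$, where $i_x$ is the inclusion of $X\times\{x\}$. Second, $p_*G$ has $\cA$-cohomology only in degrees $0$ and $1$ for $G\in\cA_C$. Indeed, the cone of $p_*G\to p_*G(n)$ is also the cone of $p_*G(k)\to p_*G(k+n)$ for every $k$, so it lies in degrees $-1$ and $0$.

The next two lemmas are versions of arguments in \cite{LMPSZ25} and \cite{Li26}.

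\begin{lem}\label{l: fiber}
Let $\sigma$ be a stability condition on $M$, and let $c:M\to C$ be a morphism to a curve of positive genus. Put $F_x=F\otimes c^*\cO_x$. If $F\in\cP(\phi)$, then $F_x\in\cP([\phi,\phi+1])$. For every $F$,
\[
\phi^+(F)\le\sup_{x\in C}\phi^+(F_x)\le\phi^+(F)+1.
\]
\end{lem}
\begin{proof}
The object $F_x$ is the cone of $F\otimes c^*\cO(-x)\to F$. By (S4), its Harder--Narasimhan factors are supported on $c^{-1}(x)$, so twisting by $c^*\cO(x)$ does not change them. Hence the first factor has a nonzero map to $F$ or to $F[1]$, and the last receives one. This proves the first claim and the upper bound.

Let $T$ be the first factor of $F$. Suppose that $\phi^+(F_x)<\phi(T)$ for all $x$. Then all derived fibers of $c_*\mathcal Hom(T,F)$ lie in degrees $\ge1$. This gives $\Hom(T,F)=0$, which is absurd.
\end{proof}

\begin{lem}\label{l: graph}
Let $M$ have finite Albanese map, and let $\Gamma$ be a fiber of a morphism from $M$ to an abelian variety. Let $c_j:M\to C_j$, for $1\le j\le n$, be morphisms to curves of positive genus such that $\Gamma\to\prod C_j$ is finite. If $\sigma$ and $\sigma'$ have the same central charge and point phase, then they agree on objects supported on $\Gamma$.
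\end{lem}
\begin{proof}
Each set $\Gamma_k=\Gamma\cap c_1^{-1}(x_1)\cap\dots\cap c_k^{-1}(x_k)$ is a fiber of a morphism to an abelian variety. By (S4), both $\sigma$ and $\sigma'$ restrict to objects supported on it. The restrictions agree for $k=n$, since $\Gamma_n$ is finite. If they agree on every $\Gamma_{k+1}$, then Lemma \ref{l: fiber} gives $|\phi_\sigma^+-\phi_{\sigma'}^+|\le1$ on $\Gamma_k$. So they agree on $\Gamma_k$ by (S5).
\end{proof}

\section{Powers of an Elliptic Curve}
Fix an elliptic curve $E$, and let $h_j\subset E^n$ be the zero fiber of the $j$th projection. We identify $\tau\in\HH^n$ with $\sum\tau_jh_j\in\mathfrak D_{E^n}$. In this section the support property refers to the lattice of the numbers $\int h_{j_1}\cdots h_{j_k}\ch(F)$.

\begin{prop}\label{p: family}
For each $\tau\in\HH^n$ there is a unique stability condition $\sigma_\tau$ on $E^n$ with central charge $Z_\tau$ and point phase $0$. It depends continuously on $\tau$, and has the following properties.
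\begin{enumerate}
\item Pulling back $\sigma_\tau$ along $\otimes\,\cO(h_j)$ replaces $\tau_j$ by $\tau_j-1$. Applying $[k]^\sharp$ on the $j$th factor replaces $\tau_j$ by $k^2\tau_j$.
\item Up to the action of $\C$, an autoequivalence of the $j$th factor acts on $\tau_j$ through $\mathrm{SL}_2(\Z)$.
\item If $\tau=(\tau',\tau_n)$ with $\tau'\in\Q(i)^{n-1}$, then $i_{x*}\cP_{\tau'}(\phi)\subset\cP_\tau(\phi)$ for all $x\in E$.
\end{enumerate}
\end{prop}
\begin{proof}
Uniqueness is \cite[Theorem 1.1]{LMPSZ25}, or Lemma \ref{l: graph} with $\Gamma=M$. Existence for $\tau=(i,\dots,i)$ is proved in \cite{Liu21} and \cite[Theorem 4.5]{LMPSZ25}. The set of $\tau$ for which $\sigma_\tau$ exists is open. It is invariant under the substitutions in (1) and their inverses, and these generate a group all of whose orbits are dense. So this set is $\HH^n$. Continuity, (1) and (2) follow from uniqueness, (S1) and (S3).

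For (3), rotate $\sigma_{\tau'}$ by multiplying its central charge by an element of $\Q(i)^\times$, and apply Liu's construction. By uniqueness, the result is the corresponding rotation of $\sigma_{(\tau',it)}$. Thus $i_{x*}$ preserves the hearts $\cP((\theta,\theta+1])$ for a dense set of $\theta$. This proves (3) for $\tau_n=it$. The general case follows from (1) and continuity.
\end{proof}

\begin{thm}\label{t: box}
Let $\rho\in\HH^r$ and $\tau\in\HH^n$ have entries in $\Q(i)$. For $G\in\Db(E^r)$ and $F\in\Db(E^n)$,
\[
\phi^+_{(\rho,\tau)}(G\boxtimes F)\le\phi^+_\rho(G)+\phi^+_\tau(F).
\]
\end{thm}
\begin{proof}
We induct on $n$, the case $n=0$ being clear. Fix $G\neq0$, $\rho$ and $\tau'=(\tau_1,\dots,\tau_{n-1})$, and put $\kappa=\phi^+_\rho(G)$. We let $\zeta=\tau_n$ vary over all of $\HH$, and write $\phi_\zeta$ for phases on both $E^n$ and $E^{r+n}$.

\emph{Step 1: estimates near the real axis.} For $\mu\in\Q$, let $\Phi_\mu$ be an autoequivalence of the last factor which takes skyscraper sheaves to stable bundles of slope $\mu$. By Proposition \ref{p: family}(2), it carries another member of the family to $\sigma_{(\tau',\zeta)}$, up to a shift of phases by
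\[
\theta_\mu(\zeta)=\tfrac1\pi\arg(\mu-\zeta)\in(-1,0).
\]
The branch is determined by Lemma \ref{l: fiber}, applied to the image of a skyscraper sheaf. For $F\neq0$ put
\[
g_F(\mu)=\sup_{x\in E}\phi^+_{\tau'}(i_x^*\Phi_\mu^{-1}F).
\]
Lemma \ref{l: fiber} and Proposition \ref{p: family}(3) give
\begin{equation}\label{e: sandwich}
g_F(\mu)+\theta_\mu(\zeta)-1\le\phi_\zeta^+(F)\le g_F(\mu)+\theta_\mu(\zeta).
\end{equation}
The same holds for $G\boxtimes F$, and $g_{G\boxtimes F}\le\kappa+g_F$ by induction. Hence the function
\[
f(\zeta)=\phi^+_\zeta(G\boxtimes F)-\kappa-\phi^+_\zeta(F)
\]
satisfies, for all $\mu,\mu'\in\Q$,
\[
f(\zeta)\le g_F(\mu)-g_F(\mu')+\theta_\mu(\zeta)-\theta_{\mu'}(\zeta)+1.
\]
In particular $f\le1$. If $\mu<t<\mu'$ and $\zeta\to t$, then $\theta_\mu(\zeta)\to-1$ and $\theta_{\mu'}(\zeta)\to0$. So \eqref{e: sandwich} shows that $g_F$ is nonincreasing. It follows that $\limsup_{\zeta\to t}f(\zeta)\le0$ for every $t\in\R$ outside the countable set of jumps of $g_F$.

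\emph{Step 2: a discriminant.} Write $Z_{(\tau',\zeta)}=Z_0-\zeta Z_1$, and put $Q=\im(Z_1\overline{Z_0})$. Since $\tau'$ is rational, the values of $Q$ lie in a discrete subgroup of $\R$. We claim that $Q(F)\ge0$ if $F$ is stable at some $\zeta$.

Otherwise $z=Z_0(F)/Z_1(F)$ lies in $\HH$. As $Z_1(F)$ is the central charge of $F_x$, Lemma \ref{l: fiber} gives $\im\frac1{z-\zeta}\ge0$, that is, $\im z\le\im\zeta$. Applying this to each $\Phi_\mu^{-1}F$, we get
\[
\frac{\im z}{|\mu-z|^2}\le\frac{\im\zeta}{|\mu-\zeta|^2}\qquad\text{for all }\mu\in\Q.
\]
Both sides have integral $\pi$ over $\mu\in\R$, so $z=\zeta$. Then $F$ has central charge zero, a contradiction.

\emph{Step 3: the maximum principle.} It suffices to prove that $f(\zeta)\le0$ when $F$ is stable at $\zeta$. We induct on $Q(F)$. Let $U\subset\HH$ be a component of the open set on which $F$ is stable.

The continuous function $f$ is subharmonic on $U$. Indeed, $\phi_\zeta(F)$ is harmonic there. Given $\zeta_0\in U$, choose a stable subobject $T$ of the first Harder--Narasimhan factor of $G\boxtimes F$ at $\zeta_0$. Near $\zeta_0$, the harmonic function $\phi_\zeta(T)$ is at most $\phi^+_\zeta(G\boxtimes F)$, with equality at $\zeta_0$. This gives the local sub-mean value inequality.

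At a point $\zeta_1\in\partial U\cap\HH$, the object $F$ is strictly semistable. Let $F_j$ be its stable factors, with masses $m_j$, and let $m=\sum m_j$. Put $w_j=Z_1(F_j)/Z_{(\tau',\zeta_1)}(F_j)$. The $w_j$ are not all equal, since otherwise $F$ would be strictly semistable near $\zeta_1$. The function $e(w)=\im w-|w|^2\im\zeta_1$ is strictly concave, and $Q(F_j)=m_j^2e(w_j)$. Hence
\[
Q(F)=m^2e\Big(\sum_j\frac{m_j}mw_j\Big)>\sum_j\frac m{m_j}Q(F_j).
\]
By Step 2, $Q(F_j)<Q(F)$ for every $j$. The inductive hypothesis for the $F_j$ gives $f(\zeta_1)\le0$.

So $f$ is subharmonic and bounded above on $U$, with $\limsup f\le0$ at all but countably many boundary points. The extended maximum principle \cite[Theorem 3.6.9]{Ran95} gives $f\le0$ on $U$.
\end{proof}

\begin{lem}\label{l: mass}
For each $\tau\in\HH^n$ and each line bundle $N$ on $E^n$ which is an exterior product, there is a constant $C$ such that $\dim H^*(E^n,F\otimes N)\le C\,m_{\sigma_\tau}(F)$ for all $F$.
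\end{lem}
\begin{proof}
Twisting by such a line bundle and applying the Fourier transform change masses by bounded factors, by Proposition \ref{p: family} and (S1). So it suffices to bound the total dimension of the derived fiber of $F$ at $0$. This dimension is the mass of $F\otimes\cO_0$. By the Koszul resolution, that object is an iterated extension of shifts of the $2^n$ objects $F\otimes\cO(-h_{j_1}-\dots-h_{j_k})$. We conclude by subadditivity of mass.
\end{proof}

\section{Stability Conditions on Abelian Varieties}
In this section $A$ is any abelian variety, of dimension $g>0$. Our goal is the following.

\begin{thm}\label{t: av}
For each $\tau\in\mathfrak D_A$ there is a unique full stability condition $\sigma_\tau$ on $A$ with central charge $Z_\tau$ and point phase $0$. Moreover,
\[
\cP_\tau(\phi)\boxtimes\cP_\tau(\phi')\subset\cP_{(\tau,\tau)}(\phi+\phi').
\]
\end{thm}

\subsection{Comparing two stability conditions}
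Since $A$ may have no nonconstant map to a curve, Lemma \ref{l: graph} does not apply to it directly. We will apply that lemma to the graph of a map from a product of curves to $A$. For a curve $C$ of genus $g_C>0$, put $N_-=\cO(-2x_0)$ and $N_+=\cO(2g_Cx_0)$.

\begin{lem}\label{l: curve}
Let $X$ have finite Albanese map. Let $\sigma,\sigma'$ be rational stability conditions on $X$ with the same central charge and point phase, and suppose that $\phi^+_{\sigma'}(F)<\phi^-_\sigma(T)$. Then there are rational stability conditions $\tilde\sigma,\tilde\sigma'$ on $X\times C$, with the same central charge and point phase, such that
\[
\phi^+_{\tilde\sigma'}(F\boxtimes N_-[1])<\phi^-_{\tilde\sigma}(T\boxtimes N_+).
\]
\end{lem}
\begin{proof}
After a common rational rotation, we may assume that $\phi^+_{\sigma'}(F)<0<\phi^-_\sigma(T)$. We take $\tilde\sigma=\sigma\langle t\rangle$ and $\tilde\sigma'=\sigma'\langle t\rangle$ for small $t$. These have the same central charge. They have the same point phase because $i_{x*}$ preserves hearts. We show that $T\boxtimes N_+$ has positive phases and that $F\boxtimes N_-[1]$ has nonpositive phases. By the definition of the tilted heart, only the cohomology objects $T_0=H^0_\cA(T)$ and $F_1=H^1_{\cA'}(F)$ matter. We must check that $T_0\boxtimes N_+\in\mathscr T$ and $F_1\boxtimes N_-\in\mathscr F'$.

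Let $G$ be a quotient of $T_0\boxtimes N_+$. For $n\gg0$, the object $p_*G(n)$ is a quotient of a direct sum of copies of $T_0$. So $a\le Rc$, for a constant $R$ depending only on $T_0$. Since $H^1(C,N_+(-1))=0$, we have $p_*G(-1)\in\cA$, and so $d\ge c$. Thus $G$ has positive slope when $tR<1$.

Let $G$ be a nonzero subobject of $F_1\boxtimes N_-$. For $n\gg0$, the object $p_*G(n)$ is a nonzero subobject of a direct sum of copies of $F_1$. As $\phi^+_{\sigma'}(F_1)<1$, we get $-a\le R'c$ for a constant $R'$, and $nc+d>0$. Since $H^0(C,N_-(1))=0$, we have $p_*G(1)\in\cA'[-1]$, and so $d\le-c$. Thus $c>0$, and $G$ has negative slope when $tR'<1$.
\end{proof}

\begin{prop}\label{p: compare}
There is a nonzero vector bundle $\cW$ on $A$ with the following property. Let $\sigma,\sigma'$ be full stability conditions with the same central charge and point phase. Then
\begin{equation}\label{e: compare}
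\phi^+_\sigma(F\otimes\cW)\le\phi^+_{\sigma'}(F)\qquad\text{for all }F.
\end{equation}
If moreover $\phi^+_\sigma(F\otimes\cW^\vee)\le\phi^+_\sigma(F)+1$ for all $F$, then $\sigma=\sigma'$.
\end{prop}
\begin{proof}
We choose curves $C_j\subset A$ such that the sum map $f:Y=C_1\times\dots\times C_g\to A$ is finite. It is enough that $C_{k+1}$ lie in no translate of $-(C_1+\dots+C_k)$, and this holds if it passes through $g+1$ general points. Then $f$ is flat and surjective. Write $N_\pm$ also for the exterior products of these line bundles on $Y$, and put $\cW=f_*(N_-\otimes N_+^{-1})$.

Suppose that $\phi^+_{\sigma'}(F)<\phi^-_\sigma(T)$. We must show that $\Hom(T,F\otimes\cW)=0$. After a small common deformation of the central charge, we may assume that $\sigma$ and $\sigma'$ are rational. Apply Lemma \ref{l: curve} $g$ times. We get $\tilde\sigma,\tilde\sigma'$ on $A\times Y$ with $\phi^+_{\tilde\sigma'}(\tilde F)<\phi^-_{\tilde\sigma}(\tilde T)$, where
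\[
\tilde F=F\boxtimes N_-[g],\qquad\tilde T=T\boxtimes N_+.
\]
The graph $j:\Gamma\hookrightarrow A\times Y$ of $f$ is the zero fiber of $(a,y)\mapsto a-f(y)$. In a neighborhood, it is cut out by a regular sequence of $g$ functions. So if $G$ is supported on $\Gamma$, then $j_*j^*G$ is an iterated extension of objects $G[k]$ with $k\ge0$. By adjunction and (S4), this gives $\phi^+_{\tilde\sigma'}(j_*j^!\tilde F)\le\phi^+_{\tilde\sigma'}(\tilde F)$. By Lemma \ref{l: graph}, the left side equals $\phi^+_{\tilde\sigma}(j_*j^!\tilde F)$. Since $j^!=j^*[-g]$, we obtain
\[
0=\Hom(\tilde T,j_*j^!\tilde F)=\Hom_Y(f^*T\otimes N_+,f^*F\otimes N_-)=\Hom_A(T,F\otimes\cW).
\]
This proves \eqref{e: compare}.

For the last claim, note that $F$ is a summand of $F\otimes\cW\otimes\cW^\vee$. Using \eqref{e: compare} for both orders of the pair $\sigma,\sigma'$, we get
\[
\phi^+_\sigma(F)\le\phi^+_\sigma(F\otimes\cW)+1\le\phi^+_{\sigma'}(F)+1,
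\qquad
\phi^+_{\sigma'}(F)\le\phi^+_\sigma(F\otimes\cW^\vee)\le\phi^+_\sigma(F)+1.
\]
Now apply (S5).
\end{proof}

\subsection{Existence}
\begin{proof}[Proof of Theorem \ref{t: av}]
Embed $A$ in $\mathbb P^N$ by a symmetric very ample line bundle. In Steps 1--3 we treat $r=1$ and $r=2$ together. Let $\iota:M=A^r\hookrightarrow P=(\mathbb P^N)^r$, and let $\eta=c_1(\iota^*\cO(1,\dots,1))$. Let $\pi:E^{rN}\to P$ be the quotient by $((\Z/2)^N\rtimes S_N)^r$. Then $\pi^*\cO(1,\dots,1)=\cO(2\sum h_j)$.

\emph{Step 1: Li's construction.} Consider $\sigma_{(2ik^2,\dots,2ik^2)}$ on $E^{rN}$. It is invariant under this finite group by uniqueness. By \cite[Sections 4 and 6]{Li26}, the kernel of $\pi^*\pi_*$ has a filtration whose factors give functors $w^*(-)\otimes\mathscr L^{-1}$. Here $w$ is in the group, and the class of $\mathscr L$ is a nonnegative combination of the $h_j$. (For $r=2$, take the exterior square of the filtration for $r=1$.) These functors do not raise phases, by Lemma \ref{l: fiber} and (S2). So $\pi_\sharp$ is defined by (S6).

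Twisting by a fixed line bundle on $P$ changes phases by an amount which tends to zero as $k\to\infty$, uniformly in the object. Indeed, by Proposition \ref{p: family}(1), it amounts to moving $(2i,\dots,2i)$ by $O(k^{-2})$. The sheaf $\iota_*\cO_M$ is a summand of a bounded complex with $\cO_P$ in degree $0$ and sums of line bundles in negative degrees. Hence
\[
\sigma^k=\iota^\sharp\pi_\sharp\sigma_{(2ik^2,\dots,2ik^2)}
\]
is defined for $k\gg0$. It has point phase $0$ and central charge
\[
\deg(\pi)\int_Me^{-ik^2\eta}\ch(F)\,\iota^*\mathrm{td}(P)^{-1}.
\]
Let $\sigma^{(k)}$ be $[k]_\sharp\sigma^k$, with its central charge divided by $\deg(\pi)k^{2rg}$. These central charges converge to $Z_{i\eta}$.

\emph{Step 2: a uniform support property.} Let $\mathscr L$ be a line bundle on $P$. Its pullbacks to $M$ and $E^{rN}$ are symmetric. So for $F'\in\Db(M)$, the space $H^*(M,F'\otimes[k]^*\iota^*\mathscr L)$ is a summand of
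\[
H^*(E^{rN},\pi^*\iota_*F'\otimes\pi^*\mathscr L^{k^2})=H^*(E^{rN},[k]_*\pi^*\iota_*F'\otimes\pi^*\mathscr L).
\]
By Lemma \ref{l: mass} at $(2i,\dots,2i)$, its dimension is at most $C\,m_{\sigma^k}(F')$, with $C$ independent of $k$. The bundles $\iota^*\mathscr L$ generate $\Db(M)$ under shifts, cones and summands. So the same bound holds with any fixed $G\in\Db(M)$ in place of $\iota^*\mathscr L$. Taking $F'=[k]^*F$ and dividing by $k^{2rg}$, we find
\[
|\chi(F\otimes G)|\le C_G\,m_{\sigma^{(k)}}(F).
\]
Thus the $\sigma^{(k)}$ are full, with a support constant independent of $k$. By (S1), for $k\gg0$ we can deform $\sigma^{(k)}$ to a full stability condition $\bar\sigma_k$ with central charge $Z_{i\eta}$ and point phase $0$. The change in phases tends to zero as $k\to\infty$.

\emph{Step 3: uniqueness at $i\eta$.} Let $\cW$ be the bundle of Proposition \ref{p: compare} on $M$. Its dual is a summand of a bounded complex of sums of bundles $\iota^*\mathscr L$ in nonnegative degrees. By Step 1, tensoring with $\cW^\vee$ raises $\phi^+_{\sigma^k}$ by at most $o(1)$. The same is then true for $[k]^\sharp\bar\sigma_k$, whose phases are uniformly close to those of $\sigma^k$.

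Let $\sigma'$ be any full stability condition with central charge $Z_{i\eta}$ and point phase $0$. Proposition \ref{p: compare} gives $[k]^\sharp\bar\sigma_k=[k]^\sharp\sigma'$, and so $\bar\sigma_k=\sigma'$, for all $k$ beyond a bound independent of $\sigma'$. Therefore $\sigma_{i\eta}$ exists, is unique, and is the limit of the $\sigma^{(k)}$.

The functors $[k]^*$, $\iota_*$ and $\pi^*$ commute with exterior products. So Theorem \ref{t: box} gives, in the limit,
\begin{equation}\label{e: box}
\phi^+_{(\tau,\tau)}(F\boxtimes G)\le\phi^+_\tau(F)+\phi^+_\tau(G)
\end{equation}
for $\tau=i\eta$ on $A$.

\emph{Step 4: all $\tau$.} Twisting by line bundles and applying $f^\sharp$ for self-isogenies $f$ give bijections on full stability conditions. They act on $\tau$ by translations and by $f^*$, and they are compatible with exterior products. The group they generate has only dense orbits in $\mathfrak D_A$, because $\End(A)_\R^\times$ acts transitively on the ample cone.

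Existence is an open condition on $\tau$, so it holds everywhere. The failure of uniqueness is also open, so uniqueness holds everywhere. It follows that $\sigma_\tau$ is continuous in $\tau$. The same applies to $A\times A$, so \eqref{e: box} extends from a dense orbit to all $\tau$.

Finally, $Z_{-\bar\tau}(F^\vee)=(-1)^g\overline{Z_\tau(F)}$. By uniqueness, duality therefore takes $\cP_\tau(\phi)$ to $\cP_{-\bar\tau}(-\phi-g)$. So \eqref{e: box} for $-\bar\tau$ gives $\phi^-_{(\tau,\tau)}(F\boxtimes G)\ge\phi^-_\tau(F)+\phi^-_\tau(G)$. The two inequalities complete the proof.
\end{proof}

\section{Schr\"odinger Representations}
Let $A$ be an enhanced symplectic abelian variety with a Schr\"odinger representation $\cC$. Fix a polarization, and let $\tau$ be the class \eqref{e: tau}. Semistability on $A$ and on $A\times A$ will refer to $\sigma_\tau$ and $\sigma_{(\tau,\tau)}$.

\subsection{The exchange symmetry}
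Let $u\in\cH_{A\times A}=\End(\cC\otimes\cC)$ be the functor which exchanges the two factors, and let $s=u*(-)$. Then $u*u$ is the unit, and there is an isomorphism of dg functors $u*(-)\simeq\mathrm{sw}_*(-)*u$. For $X,X'\in\cC$ and $\ell,\ell'\in\cC^\vee$ we have
\begin{equation}\label{e: swap}
s\big((X\otimes\ell)\boxtimes(X'\otimes\ell')\big)\simeq(X'\otimes\ell)\boxtimes(X\otimes\ell').
\end{equation}
We call a nonzero object $T\in\cH_A$ \emph{pure} if $s(T\boxtimes T)\simeq T\boxtimes T$. Every nonzero $X\otimes\ell$ is pure.

\begin{prop}\label{p: pure}
\begin{enumerate}
\item The functor $s$ preserves semistability and phases.
\item There is a semistable pure object.
\item If $T$ is pure, then $v(T)\in\End(S)$ has rank at most one.
\end{enumerate}
\end{prop}
\begin{proof}
Apply Section \ref{s: spin} to $A\times A$. Its space of spinors is $\bigwedge(W\oplus W)=S\otimes S$. Let $\Pi$ be the operator induced by exchanging the two copies of $W$. It is the flip of $S\otimes S$ with the Koszul sign. Isomorphic Fourier--Mukai functors have the same action on cohomology. So conjugation by $v(u)$ is $\mathrm{sw}_*$, which is also conjugation by $\Pi$. Since $v(u)^2=1$, we get $v(u)=\pm\Pi$.

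(1) The operator $\Pi$ preserves degrees and is the identity in degree $0$. By Lemma \ref{l: fock}, $s$ preserves $Z_{(\tau,\tau)}$ up to sign. By (S3) and the uniqueness in Theorem \ref{t: av}, it carries $\sigma_{(\tau,\tau)}$ to a shift of itself. The shift is zero because $s^2\simeq\id$.

(2) Let $K$ be pure, and let $T$ be its first Harder--Narasimhan factor. By Theorem \ref{t: av}, the first factor of $K\boxtimes K$ is $T\boxtimes T$. By (1), $T$ is pure.

(3) The operator $v(T)$ is even, so its image $U\subset S$ is a $\Z/2$-graded subspace. Purity says that $\Pi$ acts on $U\otimes U$ by a scalar. This forces $\dim U\le1$.
\end{proof}

\subsection{Weil classes}
\begin{thm}\label{t: weil}
The Weil line lies in the complex span of the classes of algebraic cycles, and $q$ has signature zero.
\end{thm}
\begin{proof}
Let $H_{\mathrm{alg}}\subset H$ be this span. Let $T$ be semistable and pure, and put $a=v(T)\in H_{\mathrm{alg}}$. Since $T$ is semistable, $Z_\tau(T)\ne0$. By Lemma \ref{l: fock}, both $a_{00}$ and $a_{gg}$ are nonzero. Since $a$ has rank one, $a_{g0}$ is nonzero as well.

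The group $\End(A)_\Q^\times$ preserves $H_{\mathrm{alg}}$, and hence so does its closure $\End(A)_\R^\times$. This closure contains the circle $e^{tI}$. So each weight component of $a$ for this circle lies in $H_{\mathrm{alg}}$. The line $\bigwedge^gW$ is an extreme weight space in $H=\bigwedge V_\C$. In $H=\End(S)$, the same weight space is $\Hom(\bigwedge^0W,\bigwedge^gW)$, and the component of $a$ there is $a_{g0}$. Thus $\bigwedge^gW\subset H_{\mathrm{alg}}$, and the same holds for its conjugate.

Write $V=V_+\oplus V_-$, where $I=\pm J$ on $V_\pm$. Since $\omega(x,Jx)=\frac12q(Ix,Jx)$ is definite, $q$ is definite on $V_+$ and on $V_-$, with opposite signs. The Hodge numbers of $W$ are the complex dimensions of $V_+$ and $V_-$. They are equal because $\bigwedge^gW$ is algebraic.
\end{proof}

\begin{ex}\label{ex}
Let $(X,\lambda)$ be a principally polarized abelian variety with an action of $\Z[i]$, on which the Rosati involution is complex conjugation. Let $(p,p')$ be the multiplicities of the eigenvalues of $i$ on its Lie algebra. Let $R$ be the $4\times4$ integer matrix of left multiplication by the quaternion $\mathbf i+\mathbf j+\mathbf k$. It is skew-symmetric, and $R^2=-3$. Let $R_+$ be its upper triangular part.

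On $A=X^4$, put $B=\lambda\circ(i+R_+)$. Then $\psi=B-\hat B=\lambda\circ(2i+R)$ is an isomorphism, because $(2i+R)(2i-R)=-1$. Since $2>\sqrt3$, we have $I=\pm i$, and $q$ has signature $\pm8(p-p')$. So $A$ has no Schr\"odinger representation when $p\ne p'$. If $X$ is an elliptic curve, then $q$ is the $E_8$ lattice up to sign. When $p=p'$, a Schr\"odinger representation would make the Weil classes of $A$ algebraic.
\end{ex}

\begin{cor}\label{c: ell}
Let $A$ be an enhanced symplectic abelian variety isogenous to a power of an elliptic curve $E$. Then $A$ has a Schr\"odinger representation if and only if $q$ has signature zero, if and only if $A$ contains a Lagrangian. Every such representation is the derived category of a twisted abelian variety.
\end{cor}
\begin{proof}
By Theorem \ref{t: weil} and Proposition \ref{p: lag}, it suffices to find a Lagrangian when the signature is zero. If $\End(E)=\Z$, then up to isogeny $\psi$ is given by a nondegenerate alternating form on $\Q^g$. Such a form has a Lagrangian subspace.

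Otherwise, let $K=\End(E)_\Q$. The form $q$ on $H_1(A,\Q)$ is the trace of a $K$-Hermitian form. It is hyperbolic, since it comes from an even unimodular lattice of signature zero. A $q$-isotropic vector spans an isotropic $K$-line. By splitting off hyperbolic planes over $K$ and using Witt cancellation, we find an isotropic $K$-subspace of half dimension. It is the homology of a Lagrangian.
\end{proof}

\subsection{A stability condition on $\cC$}
We return to an arbitrary $A$.

\begin{thm}\label{t: stab}
There is an object $\ell_0\in\cC^\vee$ such that
\[
Z(X)=Z_\tau(X\otimes\ell_0),\qquad\cP(\phi)=\{X\in\cC:X\otimes\ell_0\in\cP_\tau(\phi)\}
\]
is a full stability condition on $\cC$.
\end{thm}
\begin{proof}
For $Y\in\cC$ and $\nu\in\cC^\vee$, let $c:\cH_A\otimes\cH_A\to\cH_A$ be the functor which applies $G\mapsto\nu(G(Y))$ to the second factor. Since $s$ exchanges the two copies of $\cC$, we have
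\begin{equation}\label{e: contract}
c(F\boxtimes G)\simeq F\otimes\nu(G(Y)),\qquad c(s(F\boxtimes G))\simeq G(Y)\otimes(\nu\circ F).
\end{equation}
Our categories are Krull--Schmidt. The graded endomorphism algebra of an indecomposable object is finite-dimensional and local. Hence $X\otimes\ell$ is indecomposable when $X$ and $\ell$ are.

Let $T$ be pure, and choose $Y,\nu$ with $\nu(T(Y))\ne0$. By \eqref{e: contract}, a shift of $T$ is a summand of $T(Y)\otimes(\nu\circ T)$. So every indecomposable summand of $T$ has the form $X\otimes\ell$. By Proposition \ref{p: pure}(2) and the support property, there is a semistable pure object $T_0$ of least mass. It must be indecomposable, say $T_0=X_0\otimes\ell_0$.

Semistability gives $\Hom^{<0}(\ell_0,\ell_0)=0$. We claim that $\Hom(\ell_0,\ell_0)=\C$. Otherwise $\ell_0$ has a nonzero nilpotent endomorphism $n$. Let $T_1$ be the image of $\id\otimes n$ in the abelian category $\cP_\tau(\phi(T_0))$. By Theorem \ref{t: av}, the exterior product is exact on this category in each variable. So $T_1\boxtimes T_1$ is the image of $(\id\otimes n)\boxtimes(\id\otimes n)$. This morphism is fixed by $s$. Hence $T_1$ is pure and has smaller mass than $T_0$, a contradiction.

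Now let $X\in\cC$ be nonzero, and let $T$ be the first Harder--Narasimhan factor of $X\otimes\ell_0$. Taking first factors in \eqref{e: swap} gives $s(T_0\boxtimes T)\simeq T\boxtimes T_0$. Choose $Y,\nu$ with $\nu(T_0(Y))\ne0$. Then \eqref{e: contract} gives
\[
T\otimes\nu(T_0(Y))\simeq\big(T(Y)\otimes\nu(X_0)\big)\otimes\ell_0.
\]
So $T\simeq X'\otimes\ell_0$ for some $X'\in\cC$. We have $\Hom^{<0}(X',X)=0$, since this space embeds in $\Hom^{<0}(T,X\otimes\ell_0)=0$. By the K\"unneth formula, the map $T\to X\otimes\ell_0$ therefore comes from a map $X'\to X$. Passing to its cone and repeating, we lift the whole Harder--Narasimhan filtration to $\cC$. Since $(-)\otimes\ell_0$ is faithful, $\cP$ is a slicing.

Functors between smooth proper categories have adjoints, so they preserve numerical triviality. As $Z_\tau(T_0)\neq0$, the object $\ell_0$ is numerically nontrivial. The K\"unneth formula then shows that $(-)\otimes\ell_0$ is injective on numerical Grothendieck groups. So $(Z,\cP)$ inherits the full support property from $\sigma_\tau$.
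\end{proof}

\begin{thebibliography}{LMPSZ25}
\bibitem[AP06]{AP06} D. Abramovich and A. Polishchuk, \emph{Sheaves of t-structures and valuative criteria for stable complexes}, J. Reine Angew. Math. 590 (2006).
\bibitem[Bay19]{Bay19} A. Bayer, \emph{A short proof of the deformation property of Bridgeland stability conditions}, Math. Ann. 375 (2019).
\bibitem[BPPZ]{BPPZ} A. Bayer, A. Perry, L. Pertusi and X. Zhao, \emph{Noncommutative abelian surfaces and Kummer type hyperk\"ahler varieties}, preprint.
\bibitem[Bri07]{Bri07} T. Bridgeland, \emph{Stability conditions on triangulated categories}, Ann. of Math. 166 (2007).
\bibitem[Che26]{Che26} Y. Cheng, \emph{A remark on the full support property}, arXiv:2608.14540.
\bibitem[FLZ22]{FLZ22} L. Fu, C. Li and X. Zhao, \emph{Stability manifolds of varieties with finite Albanese morphisms}, Trans. Amer. Math. Soc. 375 (2022).
\bibitem[GLO01]{GLO01} V. Golyshev, V. Lunts and D. Orlov, \emph{Mirror symmetry for abelian varieties}, J. Algebraic Geom. 10 (2001).
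\bibitem[HLR25]{HLR25} D. Halpern-Leistner and A.-A. Robotis, \emph{The space of augmented stability conditions}, arXiv:2501.00710.
\bibitem[Ike21]{Ike21} A. Ikeda, \emph{Mass growth of objects and categorical entropy}, Nagoya Math. J. 244 (2021).
\bibitem[Lan26]{Lan26} T. Lane, \emph{Twisted derived equivalences between abelian varieties}, arXiv:2601.16871.
\bibitem[Li26]{Li26} C. Li, \emph{A remark on stability conditions on smooth projective varieties}, arXiv:2601.22994.
\bibitem[LMPSZ25]{LMPSZ25} C. Li, E. Macr\`i, A. Perry, P. Stellari and X. Zhao, \emph{Stability conditions on products of curves and Hilbert schemes of surfaces}, arXiv:2512.14207.
\bibitem[LLT25]{LLT25} Z. Li, Z. Lu and Z. Tang, \emph{Derived isogenies between abelian varieties}, preprint (2025).
\bibitem[Liu21]{Liu21} Y. Liu, \emph{Stability conditions on product varieties}, J. Reine Angew. Math. 770 (2021).
\bibitem[Mar25]{Mar25} E. Markman, \emph{Cycles on abelian $2n$-folds of Weil type from secant sheaves on abelian $n$-folds}, arXiv:2502.03415.
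\bibitem[Orl02]{Orl02} D. Orlov, \emph{Derived categories of coherent sheaves on abelian varieties and equivalences between them}, Izv. Math. 66 (2002).
\bibitem[Pol96]{Pol96} A. Polishchuk, \emph{Symplectic biextensions and a generalization of the Fourier--Mukai transform}, Math. Res. Lett. 3 (1996).
\bibitem[Pol07]{Pol07} A. Polishchuk, \emph{Constant families of t-structures on derived categories of coherent sheaves}, Mosc. Math. J. 7 (2007).
\bibitem[Pol12]{Pol12} A. Polishchuk, \emph{Lagrangian-invariant sheaves and functors for abelian varieties}, arXiv:1109.0527.
\bibitem[Pol14]{Pol14} A. Polishchuk, \emph{Phases of Lagrangian-invariant objects in the derived category of an abelian variety}, Kyoto J. Math. 54 (2014).
\bibitem[Ran95]{Ran95} T. Ransford, \emph{Potential theory in the complex plane}, Cambridge University Press, 1995.
\bibitem[To\"e12]{Toe12} B. To\"en, \emph{Derived Azumaya algebras and generators for twisted derived categories}, Invent. Math. 189 (2012).
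\bibitem[Voi02]{Voi02} C. Voisin, \emph{A counterexample to the Hodge conjecture extended to K\"ahler varieties}, Int. Math. Res. Not. (2002).
\end{thebibliography}
\end{document}
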